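\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cP{\mathcal P}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\begin{document}
\title{Nonlinear instability and unstable manifolds of rough inhomogeneous steady states of the HMF model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an inhomogeneous steady state of the Hamiltonian Mean Field (HMF) model is orbitally unstable as soon as its dispersion function has an unstable zero. No smoothness, monotonicity or support condition is needed. In particular, the criterion $\kappa_0>1$ of Lemou, Luz and M\'ehats implies nonlinear instability whenever the integral defining $\kappa_0$ converges absolutely. For bounded steady states we then construct the unstable manifold, with no gap condition between the growth rate and the Lyapunov exponent of the separatrix, and we prove that uniformly bounded perturbations escape unless they lie on a Lipschitz graph of positive codimension.
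\end{abstract}

\section{Introduction}

This paper deals with the dynamics of the Hamiltonian Mean Field (HMF) model near an unstable inhomogeneous steady state. The model \cite{AR} is the Vlasov equation on the circle with an attractive cosine interaction. For steady states given by a decreasing function $F$ of the microscopic energy, a scalar condition $\kappa_0<1$ ensures linear stability \cite{Ogawa} and nonlinear orbital stability \cite{LLM1}. Damping near stable inhomogeneous states is studied in \cite{FHR,FRS}. In the other direction, Lemou, Luz and M\'ehats \cite{LLM2} showed that $\kappa_0>1$ produces a growing mode. Using the scheme of Grenier \cite{Grenier}, they deduced nonlinear instability in $L^1$ under three more conditions: $F$ is $\mathcal C^\infty$, it is positive up to an energy $e_*$ strictly below the separatrix and zero beyond, and $F'/F$ blows up at most like a power at $e_*$. Bian, Grenier, Huang and Pausader \cite{BGHP} have recently found other linearly unstable states, which are neither monotone nor confined inside the separatrix.

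Two difficulties stand in the way of a general result: the exponential stretching of trajectories at the separatrix, and the possible roughness of the steady state. For smooth BGK waves and plane ideal flows the first one was overcome by Lin \cite{Lin1,Lin2}, from whom we take the idea that this stretching is weak once integrated over phase space. The second one was treated for homogeneous equilibria in \cite{Baradat,BEH}. Unstable manifolds were constructed for the Euler equation by Lin and Zeng \cite{LZ}, when the spectral gap exceeds a multiple of the Lyapunov exponent of the steady flow. For inhomogeneous Vlasov equilibria they are used formally in \cite{BMY}. Here we handle both difficulties together. We first remove the three conditions of \cite{LLM2}. We then describe the dynamics near any bounded unstable state, by means of Yomdin's reparametrization method \cite{Yomdin}.

Let $\TT=\RR/2\pi\mathbb Z$, $z=(\theta,v)\in\TT\times\RR$ and $u(\theta)=(\cos\theta,\sin\theta)^T$. Integrals without a domain or a variable are taken in $z$. The HMF model reads
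\begin{equation}\label{hmf}
\pa_tf+v\pa_\theta f+M_f\cdot u'(\theta)\,\pa_vf=0,\qquad M_f=\int u(\theta)f\,dz .
\end{equation}
Each datum in $L^1$ generates a unique global solution, which is transported by its measure preserving characteristic flow \cite{Dobrushin}. By a \emph{steady state} we mean a stationary solution $0\le f_0\in L^1$ with $M_{f_0}=M_0=(m_0,0)^T$, $m_0>0$. It is invariant under the pendulum flow $\Phi_t=(\Theta_t,V_t)$ generated by $\cT=v\pa_\theta-m_0\sin\theta\,\pa_v$. We set
$$e_0=\frac{v^2}2-m_0\cos\theta,\qquad y=e_0-m_0,\qquad \mu=\sqrt{m_0}.$$
The separatrix is $\{y=0\}$ and $\mu$ is its Lyapunov exponent. Instability will be measured in a weak norm and modulo translations:
$$\|h\|_*=\sup\Big\{\int\varphi h:\ \varphi\in\mathcal C^1,\ |\varphi|\le1,\ |\nabla\varphi|\le1\Big\},\qquad
\dist(f)=\inf_{\theta_0}\|f-f_0(\cdot-\theta_0,\cdot)\|_* .$$
Note that $|M_h|\le\|h\|_*\le\|h\|_{L^1}$.

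The linearized equation is $\pa_th+\cT h=-M_h\cdot u'\,\pa_vf_0$. For the datum $h$, the magnetization $m(t)$ of its solution obeys the Volterra equation $m=S_h+K*m$, where, for $t\geq0$,
$$S_h(t)=\int u(\Theta_t)h\,dz,\qquad K(t)=\int f_0\,k(t,z)\,dz,\qquad k(t,z)=\pa_v\big[u(\Theta_t(z))\big]\,u'(\theta)^T .$$
We put $K=0$ for $t<0$. No derivative of $f_0$ appears here. Let
$$\sigma_0=\inf\Big\{(1-a)\mu:\ 0\le a\le1,\ \int f_0|y|^{-a}dz<\infty\Big\}.$$
We have $\sigma_0=0$ as soon as $f_0$ is bounded near the separatrix. We shall see that $K(t)=O(e^{\sigma t})$ for all $\sigma>\sigma_0$. With a hat denoting the Laplace transform, the dispersion function
$$G(\lambda)=\det\big(I-\widehat K(\lambda)\big),\qquad \RE\lambda>\sigma_0,$$
is therefore holomorphic. Its zeros correspond to growing modes.

For $e>-m_0$, $e\neq m_0$, let $\mathcal D_e=\{\theta\in\TT:\ m_0\cos\theta>-e\}$ and let $\Pi(e)$ be the time average of $\cos\Theta_t$ on an orbit of energy $e$. When $f_0=F(e_0)$ we define
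\begin{equation}\label{kappa}
\kappa_0=\int_{-m_0}^\infty F(e)q'(e)\,de,\qquad q(e)=\sqrt2\int_{\mathcal D_e}\frac{(\cos\theta-\Pi(e))^2}{\sqrt{e+m_0\cos\theta}}\,d\theta .
\end{equation}
This integral converges absolutely if $F$ is bounded near $m_0$. If $F\in\mathcal C^1$ and $F'(e_0)\in L^1$, an integration by parts gives $\kappa_0=-\int F'(e_0)(\cos\theta-\Pi(e_0))^2dz$, which is the number used in \cite{LLM1,LLM2}. Both facts follow from Lemma \ref{lemq}.

\begin{theorem}[Linear instability]\label{thm1}
Let $f_0=F(e_0)$ be a steady state, with $F$ measurable, such that the integral defining $\kappa_0$ in \eqref{kappa} converges absolutely. Then $\sigma_0=0$. If $\kappa_0>1$, then $G$ has a zero in $(0,+\infty)$.
\end{theorem}

In the next two theorems $f_0$ need not be a function of $e_0$. We only assume that $G$ has a zero, real or not, and we fix any $\gamma>\sigma_0$ such that
\begin{equation}\label{hyp}
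G\neq0\ \text{ on }\{\RE\lambda=\gamma\},\qquad G\text{ has }d\ge1\text{ zeros in }\{\RE\lambda>\gamma\}.
\end{equation}
Zeros are counted with multiplicity, and $d<\infty$ by the Riemann--Lebesgue lemma. Let $\|m\|_\gamma=\sup_te^{-\gamma t}|m(t)|$, and let $Y_-$ be the space of continuous $m:\RR_-\to\RR^2$ with $\|m\|_\gamma<\infty$. For $r:\RR_+\to\RR^2$ with $\|r\|_\gamma<\infty$ and for $h\in L^1$, set
\begin{equation}\label{defP}
\cP r(t)=\sum_{\RE\lambda_j>\gamma}\ \Res_{\lambda=\lambda_j}\ e^{\lambda t}\big(I-\widehat K(\lambda)\big)^{-1}\widehat r(\lambda),\qquad Ph=\cP S_h ,
\end{equation}
where the $\lambda_j$ are the distinct zeros of $G$. The range $\cU$ of $\cP$ is a finite dimensional space of exponential polynomials, on which we fix a norm $|\cdot|$. Thus $Ph$ is the part of the linearized magnetization that grows faster than $e^{\gamma t}$.

\begin{theorem}[Nonlinear instability]\label{thm2}
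Let $f_0$ be a steady state satisfying \eqref{hyp}. There exists $\delta_0>0$ such that, for every $h\in L^1$ with $Ph\ne0$ and every small enough $\delta>0$, the solution of \eqref{hmf} with $f(0)=f_0+\delta h$ satisfies
$$\dist(f(t_\delta))>\delta_0\qquad\text{for some}\quad 0\le t_\delta\le\gamma^{-1}|\log\delta|+C_h .$$
Moreover $L^1=\ker P\oplus f_0\mathcal W$ for some $d$-dimensional space $\mathcal W\subset\mathcal C_c^\infty(\TT\times\RR)$. In particular one may take $f(0)=(1+\delta w)f_0\ge0$ with $w\in\mathcal W\setminus\{0\}$.
\end{theorem}

Given $\delta_0$, we call a datum \emph{trapped} if its solution satisfies $\dist(f(t))\le\delta_0$ for all $t\ge0$.

\begin{theorem}[Local dynamics]\label{thm3}
Let $f_0$ be a bounded steady state satisfying \eqref{hyp}.
\begin{itemize}
\item[(i)] For every $A\ge\|f_0\|_{L^\infty}$ there exist $\delta_0,\beta,C>0$ with the following property. Let $f,g$ be solutions with $\|g(0)\|_{L^\infty}\le A$ and $\delta:=\|f(0)-f_0\|_{L^1}+\|g(0)-f_0\|_{L^1}\le1$. If $\dist(f(t))\le\delta_0$ and $\dist(g(t))\le\delta_0$ on $[0,T]$, then
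\begin{equation}\label{cone}
|P(f(0)-g(0))|\le C\delta^\beta\|f(0)-g(0)\|_{L^1}+Ce^{-\gamma T}.
\end{equation}
Consequently, in an $L^1$ neighborhood of $f_0$, the trapped data bounded by $A$ lie on a Lipschitz graph of codimension $d$. Among the data in this neighborhood with values in $[0,A]$, those which are not trapped form an open dense set.
\item[(ii)] For $\eps_0>0$ small, consider the solutions on $\RR_-$ such that
$$\lim_{t\to-\infty}\|f(t)-f_0\|_{L^1}=0,\qquad \|M_f-M_0\|_\gamma<\eps_0 .$$
The map $f\mapsto M_f-M_0$ is a bijection from this set onto a $d$-dimensional $\mathcal C^1$ submanifold of $Y_-$, tangent to $\cU$ at $0$. These solutions are equimeasurable with $f_0$, and any two of them satisfy, for $t\le0$,
\begin{equation}\label{bilip}
e^{-\gamma t}\|f(t)-g(t)\|_*\le C\|M_f-M_g\|_\gamma\le C'\|f(0)-g(0)\|_* .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorems \ref{thm1} and \ref{thm2} contain the nonlinear instability theorem of \cite{LLM2}, since $\dist(f)\le\|f-f_0\|_{L^1}$. They apply for instance to the water bag $f_0=\frac{3\mu}{16}\mathbf 1_{\{e_0<m_0\}}$, for which $q(m_0)=\frac{32}{3\mu}$ and $\kappa_0=2$. Theorems \ref{thm2} and \ref{thm3} also apply to the spectrally unstable states of the attractive model found in \cite{BGHP}. For bounded $f_0$ the rate $\gamma$ may be arbitrarily small compared with $\mu$. If $f_0$ is so singular at the separatrix that $\sigma_0>0$, we make no claim about the strip $0<\RE\lambda\le\sigma_0$, where $G$ has not been defined. Finally, Theorem \ref{thm3}(i) is only an inclusion. In the Appendix we show that it is sharp for compactly supported nonincreasing $\mathcal C^1$ profiles: the trapped data then form a hypersurface.
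\end{remark}

Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec2}, \ref{sec3} and \ref{sec4}.

\section{A linear instability result: proof of Theorem \ref{thm1}}\label{sec2}

As in \cite{LLM2}, we find a zero by comparing the limits $\lambda\to0^+$ and $\lambda\to+\infty$. The difference is that the derivative must now fall on the trajectories instead of $F$. This requires two lemmas, proved in Subsections \ref{ss21} and \ref{ss22}.

\begin{lemma}\label{lempend}
For $t\ge0$ we have $|D\Phi_t(z)|\le C\min\big(e^{\mu t},(1+t)(1+|y(z)|^{-1})\big)$. Hence, for $0\le a\le 1$,
\begin{equation}\label{interp}
|D\Phi_t|\le C(1+t)(1+|y|^{-a})e^{(1-a)\mu t}.
\end{equation}
\end{lemma}

It follows that $|K(t)|\le\int f_0|D\Phi_t|\le C_\sigma e^{\sigma t}$ for $\sigma>\sigma_0$. If $\widehat K(\lambda)b=b\neq0$, the formula
$$\langle h,\varphi\rangle=\int_0^\infty e^{-\lambda t}\int f_0\;b\cdot u'\;\pa_v(\varphi\circ\Phi_t)\,dz\,dt$$
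defines a distribution with $M_h=b$ and $(\lambda+\cT)h=-b\cdot u'\pa_vf_0$, that is, a growing mode. Conversely, a growing mode $h\in L^1$ with $\RE\lambda>\sigma_0$ is given by this formula with $b=M_h$, as one sees by testing its equation against $e^{-\lambda t}\varphi\circ\Phi_t$. So $G(\lambda)=0$ in that case.

In the rest of this section we also write $y=e-m_0$. Let
$$\tau(e)=\int_{\mathcal D_e}\frac{d\theta}{\sqrt{2(e+m_0\cos\theta)}},\qquad I_e=\Big[-\frac\tau2,\frac\tau2\Big],\qquad p(t,e)=1+\cos\Theta_t\big(0,\sqrt{2(e+m_0)}\big).$$
The function $p$ is even and $\tau$-periodic in $t$. The level set $\{e_0=e\}$ consists of two arcs of trajectories, each parametrized by $s\in I_e$. On both of them $1+\cos\Theta_t=p(s+t,e)$, and $dz=de\,ds$. With $\varkappa^2=(e+m_0)/2m_0$ and $\mathbf K$ the complete elliptic integral of the first kind, $\tau$ equals $2\mathbf K(\varkappa)/\mu$ for $\varkappa<1$ and $2\mathbf K(1/\varkappa)/(\mu\varkappa)$ for $\varkappa>1$. So $\tau$ is smooth and positive up to $e=-m_0$, and
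\begin{equation}\label{tau}
|y\tau'|\le C\tau\ \text{ everywhere},\qquad \tau=\frac1\mu\log\frac1{|y|}+O(1),\quad |\tau'|\sim\frac1{\mu|y|}\quad\text{as }y\to0 .
\end{equation}
We set $q_0=q$ and, for $\lambda>0$,
$$R_e(t)=2\int_{I_e}p(s,e)p(s+t,e)\,ds,\qquad q_\lambda(e)=R_e(0)-\lambda\int_0^\infty e^{-\lambda t}R_e(t)\,dt .$$

\begin{lemma}\label{lemq}
The function $q$ extends continuously to $[-m_0,\infty)$, with $q(-m_0)=0$ and $q\le C\tau$. Near $y=0$, $|q'|$ is comparable to $|y|^{-1}(\log|y|)^{-2}$, and elsewhere $|q'|\le C\tau$. For $0<\lambda\le\mu$ we have $|q_\lambda'|\le C(\tau+|q'|)$, and $q'_\lambda(e)\to q'(e)$ as $\lambda\to0^+$ for each $e\ne m_0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have $2\int F\tau\,de=\|f_0\|_{L^1}$. For $a<1$, Lemma \ref{lemq} and \eqref{tau} give $\tau|y|^{-a}\le C_a(\tau+|q'|)$. Hence $\int f_0|y|^{-a}dz<\infty$, and $\sigma_0=0$.

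The off-diagonal entries of $k(t,z)$ are odd in $z$. So $K$ is diagonal, and $G_1=1-\widehat K_{11}$ is a factor of $G$. We claim that
\begin{equation}\label{K11}
\widehat K_{11}(\lambda)=\int F(e)q_\lambda'(e)\,de,\qquad\lambda>0 .
\end{equation}
With $m_0$ fixed, Fubini's theorem writes the left side as the integral of $F$ against a function of $e$ that does not depend on $F$ and is locally bounded for $e\neq m_0$. To identify this function we may take $F\in\mathcal C_c^\infty((-m_0,\infty)\setminus\{m_0\})$. Integrating by parts in $v$, and using $v\sin\theta=-\pa_sp$ on the two arcs, we get
$$K_{11}(t)=\int F'(e_0)\,v\sin\theta\,(1+\cos\Theta_t)\,dz=\int F'(e)\,\pa_tR_e(t)\,de .$$
Thus $\widehat K_{11}(\lambda)=-\int F'q_\lambda\,de$, and \eqref{K11} follows.

By Lemma \ref{lemq} and dominated convergence, $G_1(0^+)=1-\kappa_0$. Since $G_1$ is real and continuous on $(0,\infty)$ and $G_1(+\infty)=1$, it vanishes somewhere if $\kappa_0>1$.
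\end{proof}

\subsection{Stretching by the pendulum flow: proof of Lemma \ref{lempend}}\label{ss21}

The variational equation is $\dot\xi_1=\xi_2$, $\dot\xi_2=-m_0\cos\Theta_t\,\xi_1$. It gives $\frac d{dt}(m_0\xi_1^2+\xi_2^2)\le2\mu(m_0\xi_1^2+\xi_2^2)$, which is the first bound.

For the second, consider an orbit with $e>-m_0$, $e\neq m_0$. The vector field $X=(v,-m_0\sin\theta)$ solves the variational equation, is orthogonal to $\nabla e_0$, and $|X|=|\nabla e_0|$. Write $\xi=bX+c\,\nabla e_0/|X|^2$. Then $c=\nabla e_0\cdot\xi$ is constant, and the equation yields $|\dot b|\le C|c|\,|X|^{-2}$. If $X_+$ and $X_-$ are the maximum and minimum of $|X|$ on the orbit, we obtain
$$|\xi(t)|\le C(1+t)(X_+/X_-)^2|\xi(0)| .$$
Now $|X|^2=2(e+m_0\cos\theta)+m_0^2\sin^2\theta$ is at most $C(e+m_0)$ on the orbit, and it is concave in $\cos\theta$. Its minimum is thus $\min(2,|y|)(e+m_0)$ if $y<0$, and $2y$ if $y>0$. Hence $(X_+/X_-)^2\le C(1+|y|^{-1})$. \qed

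\subsection{Uniform bounds near $\lambda=0$: proof of Lemma \ref{lemq}}\label{ss22}

We first prove that
\begin{equation}\label{pbounds}
p(t,e)\le Ce^{-2\mu|t|}\ \text{ on }I_e,\qquad \int_{I_e}|\pa_ep|\,dt+p(\tau/2,e)|\tau'|\le C\tau .
\end{equation}
For $0\le t<\tau/2$, the angle $\Theta\in[0,\pi)$ reached at time $t$ is given by $t=\int_0^\Theta(2(e+m_0\cos\theta))^{-1/2}d\theta$. This time decreases with $e$. It is thus largest for the orbit that turns back at $\Theta$, whose energy is $m_0-m_0p$. So $2t\le\tau(m_0-m_0p)\le\mu^{-1}\log(C/p)$, which is the first bound.

The same monotonicity gives $\pa_ep\le0$ on $I_e$. With $W(e)=\int_{I_e}p\,dt$ we therefore have $\int_{I_e}|\pa_ep|\,dt=p(\tau/2,e)\tau'-W'$. Moreover $m_0p=V_t^2/2-y$ and $\frac d{de}\int_{I_e}V_t^2dt=\tau$, so that $m_0W'=-\tau/2-y\tau'$. Since $m_0p(\tau/2,e)\le|y|$, the second bound follows from \eqref{tau}.

As $R_e$ is even, periodizing the kernel $\frac\lambda2e^{-\lambda|t|}$ gives
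$$q_\lambda=2\int_{I_e}p^2dt-2\iint_{I_e\times I_e}\Gamma_\lambda(t-s,\tau)p(t)p(s)\,dt\,ds,\qquad
\Gamma_\lambda(x,\tau)=\frac\lambda2e^{-\lambda|x|}+\frac{\lambda\cosh\lambda x}{e^{\lambda\tau}-1}.$$
This also holds for $\lambda=0$, with $\Gamma_0=1/\tau$. By \eqref{pbounds} and dominated convergence, $q$ is continuous at $m_0$. The other assertions on $q$ itself are clear from \eqref{kappa}.

We differentiate in $e$. Since $0\le p\le2$ and $\int_{I_e}\Gamma_\lambda(t-s,\tau)ds=1$, the terms coming from $\pa_ep$ and from the endpoints are $O(\tau)$ by \eqref{pbounds}, uniformly in $\lambda$. Thus
$$q_\lambda'=2\tau'\iint_{I_e\times I_e}\frac{\lambda^2\cosh\lambda(t-s)}{4\sinh^2(\lambda\tau/2)}\,p(t)p(s)\,dt\,ds+O(\tau),\qquad q'=\frac{2\tau'W^2}{\tau^2}+O(\tau).$$
Since $W\le2\tau$ and $W$ has a positive limit at $y=0$, the estimates of $q'$ follow from \eqref{tau}. For $\lambda\le\mu$ the double integral is at most $\tau^{-2}(\int_{I_e}e^{\mu|t|}p\,dt)^2\le C\min(1,\tau^{-2})$, which gives the bound on $q_\lambda'$. Finally, for fixed $e$, $\Gamma_\lambda\to\Gamma_0$ and $\pa_\tau\Gamma_\lambda\to\pa_\tau\Gamma_0$ uniformly for $|x|\le\tau$. So each term of $q'_\lambda$ converges to the corresponding term of $q'$. \qed

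\section{A nonlinear instability result: proof of Theorem \ref{thm2}}\label{sec3}

We fix $\sigma\in(\sigma_0,\gamma)$, and $\gamma'>\gamma$ such that $\RE\lambda_j>\gamma'$ for all the zeros in \eqref{defP}. Writing the residues as contour integrals, we see that
\begin{equation}\label{Pbound}
|\cP r|\le C\int_0^\infty e^{-\gamma't}|r(t)|\,dt,\qquad |Ph|\le C\|h\|_{L^1}.
\end{equation}

For a continuous field $M(t)\in\RR^2$, let $\Phi^M_{t,s}=(\Theta^M_{t,s},V^M_{t,s})$ be the flow of $\dot\theta=v$, $\dot v=M(t)\cdot u'(\theta)$ from time $s$ to time $t$. All the fields and $L^1$ norms below are bounded by a fixed constant. By Gronwall's lemma,
\begin{equation}\label{crude}
\|D\Phi^M_{t,s}\|_{W^{1,\infty}}\le Ce^{C|t-s|},\qquad \|\Phi^M_{t,s}-\Phi^N_{t,s}\|_{W^{1,\infty}}\le Ce^{C|t-s|}\sup_{[s,t]}|M-N| .
\end{equation}
The chain rule gives
\begin{equation}\label{chain}
\frac d{ds}\,\varphi\circ\Phi^M_{t,s}\circ\Phi^N_{s,t_0}=\Big[(N-M)(s)\cdot u'\ \pa_v(\varphi\circ\Phi^M_{t,s})\Big]\circ\Phi^N_{s,t_0}.
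\end{equation}
Hence, if $f$ and $g$ are transported by the flows of $M$ and $N$ respectively,
\begin{equation}\label{duh}
\int\varphi\,(f-g)(t)=\int\varphi\circ\Phi^M_{t,t_0}\,(f-g)(t_0)+\int_{t_0}^t\!\int g(s)\,(M-N)(s)\cdot u'\ \pa_v(\varphi\circ\Phi^M_{t,s})\,dz\,ds .
\end{equation}
For two solutions of \eqref{hmf}, this and Gronwall's lemma yield Dobrushin's estimate
\begin{equation}\label{dob}
\|f(t)-g(t)\|_*\le Ce^{C|t-s|}\|f(s)-g(s)\|_* .
\end{equation}
Taking for $g$ a translate of $f_0$, we obtain
\begin{equation}\label{slow}
\big||M_f(s)|-m_0\big|+|M_f(t)-M_f(s)|\le C\dist(f(s))\qquad\text{for }|t-s|\le1 .
\end{equation}

The proof rests on three lemmas, proved in Subsections \ref{ss31}--\ref{ss33}.

\begin{lemma}\label{lemvolt}
\begin{itemize}
\item[(i)] The operator $I-K*$ is an isomorphism of the space of measurable $m:\RR\to\RR^2$ with $\|m\|_\gamma<\infty$.
\item[(ii)] On $Y_-$ it is onto and its kernel is $\cU$. Moreover $\dim\cU=d$.
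\item[(iii)] $P$ maps $\{f_0w:\ w\in\mathcal C_c^\infty\}$ onto $\cU$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lemrem}
There exist $\alpha\in(0,1]$ and $C$ with the following property. Let $m$ be continuous on $[0,t]$, with $|m(s)|\le\eps e^{-\gamma(t-s)}$ and $\eps\le1$. Let $\tilde f(s)=f_0\circ\Phi^{M_0+m}_{0,s}$. Then
$$\Big|M_{\tilde f(t)}-M_0-\int_0^tK(t-s)m(s)\,ds\Big|\le C\eps^{1+\alpha}.$$
\end{lemma}

\begin{lemma}\label{lemesc}
Let $B\ge\max(1,\gamma)$ and $\alpha\in(0,1]$. There exist $\beta,C>0$ such that the following holds for all small enough $\delta_0$. Let $\|h\|_{L^1}\le\delta\le1$, let $m:[0,T]\to\RR^2$ be continuous, and set
$$E(t)=\sup_{0\le s\le t}e^{\gamma(t-s)}|m(s)|,\qquad \rho(t)=m(t)-S_h(t)-\int_0^tK(t-s)m(s)\,ds .$$
Assume that, on $[0,T]$,
\begin{itemize}
\item[(a)] $|m(t)|\le B\delta e^{Bt}$;
\item[(b)] $|m(t)-m(s)|\le B\delta_0$ if $|t-s|\le1$;
\item[(c)] $|\rho(t)|\le B\min(1,\delta e^{Bt})\|h\|_{L^1}+B\min\big(\delta_0+E(t),\delta e^{Bt}\big)^\alpha E(t)$ if $E(t)\le1$.
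\end{itemize}
Then $|Ph|\le C\delta^\beta\|h\|_{L^1}+Ce^{-\gamma T}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $f(0)=f_0+h$ with $\delta=\|h\|_{L^1}\le1$, and suppose that $\dist(f(t))\le\delta_0$ on $[0,T]$. We apply Lemma \ref{lemesc} to $m=M_f-M_0$, with $B$ independent of $\delta_0$. Conditions (a) and (b) follow from \eqref{dob} and \eqref{slow}. For (c), write $f(t)=\tilde f(t)+h\circ\Phi^{M_f}_{0,t}$. By \eqref{crude} and (a), the magnetization of the last term differs from $S_h(t)$ by at most $C\min(1,\delta e^{Ct})\|h\|_{L^1}$. Lemma \ref{lemrem} bounds the rest of $\rho(t)$ by $CE(t)^{1+\alpha}$, and $E(t)\le C\delta e^{Ct}$ by (a). So (c) holds, and
\begin{equation}\label{cone0}
|Ph|\le C\|h\|_{L^1}^{1+\beta}+Ce^{-\gamma T}.
\end{equation}
Now replace $h$ by $\delta h$, with $h$ fixed and $Ph\neq0$. For small $\delta$ we get $\delta|Ph|\le2Ce^{-\gamma T}$, that is, $T\le\gamma^{-1}|\log\delta|+O(1)$. This is the first assertion. The second follows from Lemma \ref{lemvolt}(ii) and (iii).
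\end{proof}

\subsection{The Volterra equation: proof of Lemma \ref{lemvolt}}\label{ss31}

(i) We use Wiener's theorem \cite[Chapter 2]{GLS}: if a matrix kernel $K_1\in L^1(\RR)$ satisfies $\det(I-\widehat K_1)\neq0$ on the imaginary axis, then $I-K_1*$ has an inverse $I+K_2*$ with $K_2\in L^1(\RR)$. By \eqref{hyp}, it applies to $K_1=e^{-\gamma t}K$.

\medskip\noindent
(ii) To solve $m-K*m=r$ in $Y_-$, extend $r$ by zero, apply (i) and restrict to $\RR_-$. The solution is continuous because $K*m$ is.

Since $K*e^{\lambda t}=\widehat K(\lambda)e^{\lambda t}$, we have $(I-K*)\cP r=\sum\Res e^{\lambda t}\widehat r(\lambda)=0$. Conversely, let $m\in Y_-$ belong to the kernel, and extend it by zero. Then $r=m-K*m$ is supported in $\RR_+$ and is $O(e^{\sigma t})$. The two-sided transform $\widehat m$ is holomorphic for $\RE\lambda<\gamma$, and $(I-\widehat K)\widehat m=\widehat r$ for $\sigma<\RE\lambda<\gamma$. So $\widehat m$ extends to a meromorphic function on $\mathbb C$, with poles among the $\lambda_j$, which tends to $0$ at infinity. It is the sum of its polar parts, which means that $m=-\cP r$ on $\RR_-$.

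To compute the dimension, allow $r$ to be complex. Any finite jets of $\widehat r$ at the points $\lambda_j$ can be prescribed. Near $\lambda_j$, the matrix $I-\widehat K$ equals $\mathrm{diag}((\lambda-\lambda_j)^{n_1},(\lambda-\lambda_j)^{n_2})$ up to invertible holomorphic factors (Smith form). The polar parts of $(I-\widehat K)^{-1}\widehat r$ at $\lambda_j$ therefore fill a space of dimension $n_1+n_2$, which is the order of $\lambda_j$ as a zero of $G$. The polar parts and $\cP r$ determine each other, and $\cP$ commutes with complex conjugation. Hence $\dim\cU=d$.

\medskip\noindent
(iii) Suppose that a linear form $\ell\ne0$ on $\cU$ vanishes on all the $P(f_0w)$. By \eqref{defP}, $\ell(\cP r)=\int_0^\infty b\cdot r\,ds$ for a nonzero decaying exponential polynomial $b:\RR_+\to\RR^2$. The continuous functions
$$\psi_n(z)=(-1)^n\int_0^\infty b^{(n)}(s)\cdot u(\Theta_s(z))\,ds,\qquad n\ge0,$$
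span a finite dimensional space. By assumption $\psi_0=0$ on the support $\Sigma$ of $f_0\,dz$, which is invariant and has positive measure. Differentiation along the flow gives $\psi_{n+1}=\cT\psi_n+b_n\cdot u$, where $b_n=(-1)^nb^{(n)}(0)$. Hence
$$\psi_n=\sum_{j<n}\cT^{n-1-j}(b_j\cdot u)\qquad\text{on }\Sigma .$$
Let $j_0$ be the first index with $b_{j_0}\ne0$. For $n>j_0$ the right side is a polynomial in $v$ of degree exactly $n-1-j_0$, with coefficients analytic in $\theta$. These analytic functions are linearly independent, and they remain so on any set of positive measure. This is a contradiction. \qed

\subsection{Estimate of the nonlinear term: proof of Lemma \ref{lemrem}}\label{ss32}

Let $\bar y=\min(1,|y|)$. Choose $a\in[0,1)$ with $\int f_0\bar y^{-a}<\infty$ and $(1-a)\mu<\gamma$. Fix $\varphi$ with $|\varphi|,|\nabla\varphi|\le1$ and a point $z$ off the separatrix, and put
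$$Z_s=\Phi^{M_0+m}_{s,0}(z),\qquad \xi(s)=\varphi(\Phi_{t-s}(Z_s)).$$
By \eqref{chain}, $\xi'(s)=[m(s)\cdot u'\,\pa_v(\varphi\circ\Phi_{t-s})](Z_s)$.

\step{Step 1. The remote past.} We claim that, for some $c>0$,
\begin{equation}\label{past}
|\xi(t-L)-\xi(0)|\le C\eps\,\bar y(z)^{-a}e^{-cL},\qquad 0\le L\le t .
\end{equation}
By Lemma \ref{lempend} we always have $|\xi'(s)|\le C\eps e^{(\mu-\gamma)(t-s)}$, which proves the claim if $\gamma>\mu$. Otherwise, take $\Lambda>\mu$ such that $c:=\gamma-(1-a)\Lambda>0$.

Since $\frac d{ds}y(Z_s)=[v\,m(s)\cdot u'](Z_s)$ and $v$ is bounded on $\{|y|\le1\}$, we have
$$|\bar y(Z_s)-\bar y(z)|\le C_0\eps e^{-\gamma(t-s)}.$$
Define $\ell\in\RR$ by $C_0\eps e^{-\gamma\ell}=\bar y(z)/2$. If $t-s\ge\ell$, then $\bar y(Z_s)\ge\bar y(z)/2$, and \eqref{interp} gives $|\xi'(s)|\le C\eps\bar y(z)^{-a}e^{-c(t-s)}$. The times $s\in[0,t]$ with $t-s\ge\max(\ell,L)$ thus contribute at most the right side of \eqref{past}. If $\ell>L$, there remains an interval on which $L\le t-s\le\ell$. The increment of $\xi$ over it is at most
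$$\min\big(2,C\eps e^{(\Lambda-\gamma)\ell}\big)\le C\big(\eps e^{(\Lambda-\gamma)\ell}\big)^{1-a}=C\eps\,(\eps e^{-\gamma\ell})^{-a}e^{-c\ell}\le C\eps\,\bar y(z)^{-a}e^{-cL}.$$
This proves \eqref{past}.

\step{Step 2. The recent past.} By the invariance of $f_0$, $\int f_0(\xi(t)-\xi(0))\,dz=\int\varphi\,(\tilde f(t)-f_0)$. So \eqref{past} with $L=0$, applied at each time $s\le t$, gives $\|\tilde f(s)-f_0\|_*\le C\eps$. Taking next for $\varphi$ the components of $u$, we get for every $L\ge0$
$$M_{\tilde f(t)}-M_0=\int_{(t-L)_+}^t\Big(\int\tilde f(s)\,k(t-s,z)\,dz\Big)m(s)\,ds+O(\eps e^{-cL}).$$
By \eqref{crude}, the inner integral equals $K(t-s)+O(\eps e^{C_1L})$. The part of $\int_0^tK(t-s)m(s)ds$ with $s<t-L$ is $O(\eps e^{-(\gamma-\sigma)L})$. We conclude by choosing $L=|\log\eps|/(2C_1)$. \qed

\subsection{An escape criterion: proof of Lemma \ref{lemesc}}\label{ss33}

We shall choose $\eps\le1/2$, then an integer $L$, then $\delta_0\le\eps$. We may assume that $B\delta e^{BL}<\eps$, since otherwise the conclusion follows from \eqref{Pbound}. The function $E$ is continuous and nondecreasing, and $E(t)\le B\delta e^{Bt}$. Let $t_1$ be the last time in $[0,T]$ at which $E\le\eps$, and set
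$$\tilde m=m\mathbf 1_{[0,t_1]},\qquad N=\|\tilde m\|_\gamma=e^{-\gamma t_1}E(t_1),\qquad r=\tilde m-K*\tilde m .$$
Then $r=S_h+\rho$ on $[0,t_1]$, while for $t>t_1$
$$|r(t)|\le Ce^{\sigma(t-t_1)}J,\qquad J:=\int_0^{t_1}e^{\sigma(t_1-s)}|m(s)|\,ds\le CE(t_1).$$
The function $(I-\widehat K)^{-1}\widehat r$ is the Laplace transform of $\tilde m$, which is entire. So $\cP r=0$ and $Ph=\cP(S_h-r)$. Let $\beta=\min(\alpha,(\gamma'-\gamma)/2B)$. Using \eqref{Pbound}, (c) and $\min(1,\delta e^{Bt})^\alpha\le\delta^\beta e^{\beta Bt}$, we obtain
\begin{equation}\label{Ph}
|Ph|\le C\big(\delta^\beta+e^{-\gamma't_1}\big)\|h\|_{L^1}+C\big(\delta^\beta+e^{-(\gamma'-\gamma)t_1}\big)N .
\end{equation}
If $t_1=T$, then $N\le e^{-\gamma T}$ and we are done.

Otherwise $\eps=E(t_1)\le B\delta e^{Bt_1}$. Then $t_1>L$ and $e^{-(\gamma'-\gamma)t_1}\le C_\eps\delta^\beta$. By \eqref{Ph}, it remains to show that $N\le C\|h\|_{L^1}$. Lemma \ref{lemvolt}(i) and (c) give
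$$N\le C\|r\|_\gamma\le C_1\big(\|h\|_{L^1}+(2\eps)^\alpha N+e^{-\gamma t_1}J\big),$$
with $C_1$ independent of $\eps$, $L$ and $\delta_0$. We fix $\eps$ so that $C_1(2\eps)^\alpha\le1/4$. For $s\le t_1-L$ we have $|m(s)|\le\eps e^{-\gamma(t_1-s)}$. For $t_1-L\le s\le t_1$, (b) gives $|m(s)|\le\eps e^{-\gamma L}+BL\delta_0$. Hence
$$J\le C\eps e^{-(\gamma-\sigma)L}+C_L\delta_0 .$$
We take $L$ large and then $\delta_0$ small, so that $C_1J\le\eps/4$. As $N=\eps e^{-\gamma t_1}$, we get $N\le2C_1\|h\|_{L^1}$. \qed

\section{Local dynamics near bounded states: proof of Theorem \ref{thm3}}\label{sec4}

We now have to compare two perturbed solutions, so that neither flow in \eqref{duh} is integrable. The next lemma replaces Lemma \ref{lempend}. We say that a field $M$ is \emph{$\eps$-slow} if $||M(t)|-m_0|\le\eps$ and $|M(t)-M(s)|\le\eps$ whenever $|t-s|\le1$.

\begin{lemma}\label{lemyom}
For every $\eta>0$ there exist $\eps,C>0$ such that, if $M$ is $\eps$-slow on $[s,t]$,
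$$\int|g|\,|D\Phi^M_{t,s}|\,dz\le Ce^{\eta(t-s)}\big(\|g\|_{L^1}+\|g\|_{L^\infty}\big)\qquad\text{for all }g\in L^1\cap L^\infty .$$
\end{lemma}

We use it with $\eta=\gamma/4$. Define
$$K_{M,g}(t,s)=\int g\ \pa_v\big[u(\Theta^M_{t,s})\big]\,u'(\theta)^Tdz,\qquad\text{so that}\quad K_{M_0,f_0}(t,s)=K(t-s).$$
Let $M,M'$ be $\eps$-slow, and let $g,g'$ lie in a fixed ball of $L^1\cap L^\infty$. Lemma \ref{lemyom} and \eqref{crude} give
\begin{equation}\label{kern}
|K_{M,g}(t,s)|\le Ce^{\gamma(t-s)/4},\qquad |K_{M,g}-K_{M',g'}|(t,s)\le Ce^{C(t-s)}\Big(\|g-g'\|_*+\sup_{[s,t]}|M-M'|\Big).
\end{equation}
We shall combine these two bounds through the inequality
\begin{equation}\label{geo}
\min\big(e^{\gamma x/4},\omega e^{Cx}\big)\le\omega^\alpha e^{\gamma x/2}\qquad\text{for }x,\omega\ge0,\quad \alpha=\min\big(1,\gamma/(4C)\big).
\end{equation}

\subsection{Stretching by a slow field: proof of Lemma \ref{lemyom}}

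We bound the length of the image of a segment. Step 1 is Yomdin's argument \cite{Yomdin}, which is elementary for curves. We work in the cover $\RR^2$ with the maximum norm. An integer $r\ge2$, a time $t_0$, a scale $\varrho<1$, a time $T$ and finally $\eps$ will be chosen in this order.

A $\mathcal C^r$ curve $c:[0,1]\to\RR^2$ is \emph{short} if $|c^{(j)}|\le\varrho$ for $1\le j\le r$. A subinterval is short for a curve if the restriction to it, reparametrized affinely by $[0,1]$, is short. Let $n(c)$ be the least number of short intervals that cover $[0,1]$. The length of $c$ is at most $\varrho\,n(c)$.

\step{Step 1. One iteration.} Let $\Psi=\Phi_{t_0}$, and let $\Lambda=Ce^{\mu t_0}\ge1$ be the bound on $|D\Psi|$ from Lemma \ref{lempend}. If $\varrho$ is small in terms of $r$ and $t_0$, the chain rule gives $|(\Psi\circ c)^{(r)}|\le\Lambda\varrho+C_{r,t_0}\varrho^2\le2\Lambda\varrho$ for every short $c$. We claim that, for every closed ball $Q$ of radius $\varrho$, the set $(\Psi\circ c)^{-1}(Q)$ is covered by at most $C_r\Lambda^{1/r}$ intervals that are short for $\Psi\circ c$.

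Cut $[0,1]$ into $\lceil(2\Lambda)^{1/r}\rceil$ equal intervals. On each of them, the reparametrized curve has its $r$-th derivative bounded by $\varrho$. It is thus a polynomial curve $\pi$ of degree less than $r$, plus a remainder whose derivatives of order $0,\dots,r$ are bounded by $\varrho$. Where the curve is in $Q$, $\pi$ is in the concentric square of radius $2\varrho$. The latter condition defines at most $4r$ intervals. After affine reparametrization of such an interval, the derivatives of $\pi$ are bounded by $C'_r\varrho$, because all norms on polynomials of degree less than $r$ are equivalent. Those of the remainder are still bounded by $\varrho$. Cutting into $\lceil C'_r\rceil+1$ equal parts proves the claim.

We choose $r>2\mu/\eta$, then $t_0$ so large that $C_r\Lambda^{1/r}\le e^{\eta t_0}$, then $\varrho$.

\step{Step 2. The pendulum over a long time.} There is a constant $C$ such that, for every $T$, the points of a short curve $c$ can be divided into at most $Ce^{\eta T}$ classes, in such a way that trajectories starting in the same class stay $\varrho$-close on $[0,T]$.

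Indeed, if $c$ lies in $\{y\ge1\}$, then $C(1+T)$ classes suffice by Lemma \ref{lempend}. Otherwise $c$ projects into a fixed compact invariant set $\{y\le C\}$ of the cylinder. An ergodic invariant measure of $\Phi_1$ on this set is carried by an equilibrium, or by a periodic orbit on which $\Phi_1$ is a rotation. It has zero entropy. By the variational principle \cite[Chapter 8]{Walters}, the topological entropy is zero, and this is the required statement on the cylinder. Since $\varrho<1$, it lifts to $\RR^2$ by continuity.

Let $T$ be a multiple of $t_0$. Given a class and a point $z$ in it, we apply Step 1 repeatedly, with balls centered at $\Psi(z),\Psi^2(z),\dots$ The parameters of the class are then covered by at most $e^{\eta T}$ intervals that are short for $\Phi_T\circ c$. So $n(\Phi_T\circ c)\le Ce^{2\eta T}$. We fix $T$ so large that
\begin{equation}\label{block}
2n(\Phi_T\circ c)\le e^{3\eta T}\ \text{ for all short }c,\qquad |D\Phi_T|+1\le e^{3\eta T}\ \text{ on }\{y\ge1\}.
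\end{equation}

\step{Step 3. Slow fields.} On an interval $[s',s'+T]$, an $\eps$-slow field stays within $(T+2)\eps$ of a constant $m_0u(\theta_0)$. The flow of this constant field is the pendulum flow conjugated by a translation, and translations preserve short curves. The derivatives of order $1,\dots,r$ of the two time-$T$ maps differ by $O(\eps)$, uniformly on $\RR^2$. For small $\eps$, each half of an interval that is short for the unperturbed image of a short curve $c$ is therefore short for the perturbed image. By \eqref{block}, $n(\Phi^M_{s'+T,s'}\circ c)\le e^{3\eta T}$.

Iterating, and using \eqref{crude} on the last incomplete block, we find that $\Phi^M_{t,s}\circ c$ has length at most $Ce^{3\eta(t-s)}$ for every short $c$. We apply this to horizontal and vertical segments of length $\varrho$. Fubini's theorem gives
$$\int_{\TT\times[-R,R]}|D\Phi^M_{t,s}|\,dz\le CRe^{3\eta(t-s)},\qquad R\ge1 .$$
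Take $R=C(1+t-s)$, so large that trajectories starting with $|v|\ge R$ keep $v^2/2\ge2m_0+1$ on $[s,t]$. Along them, the second inequality of \eqref{block} and the chain rule give $|D\Phi^M_{t,s}|\le Ce^{3\eta(t-s)}$. We use $\|g\|_{L^\infty}$ on $\{|v|\le R\}$ and $\|g\|_{L^1}$ on the complement. This proves the lemma with $4\eta$ in place of $\eta$, which is enough. \qed

\subsection{Trapped data: proof of Theorem \ref{thm3}(i)}

By \eqref{slow}, $M_f$ and $M_g$ are $C\delta_0$-slow on $[0,T]$. Their phases may drift, so we work in a frame that follows $g$. Let $\vartheta(t)$ be the argument of $M_g(t)$, let $R(t)$ be the rotation of angle $\vartheta(t)$, and set
$$\bar g(t)=g(t,\cdot+\vartheta(t),\cdot),\qquad h=f(0)-g(0),\qquad m=R^{-1}(M_f-M_g).$$
A translation realizing $\dist(g(t))$ differs from $\vartheta(t)$ by $O(\delta_0)$, and $\theta_0\mapsto f_0(\cdot-\theta_0,\cdot)$ is Lipschitz for $\|\cdot\|_*$. Hence
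$$\|\bar g(t)-f_0\|_*\le C\delta_0,\qquad |R(t)-R(s)|\le C\delta_0(1+|t-s|).$$
On the other hand, \eqref{dob} gives
$$\|\bar g(t)-f_0\|_*+|R(t)-I|+|M_f(t)-M_0|+|M_g(t)-M_0|\le C\delta e^{Ct}.$$
In particular, conditions (a) and (b) of Lemma \ref{lemesc} hold.

We take $\varphi=u$ in \eqref{duh}, and translate by $\vartheta(s)$ in the inner integral. With $M^s=R(s)^{-1}M_f(\cdot)$, this gives
$$m(t)=R(t)^{-1}\int u(\Theta^{M_f}_{t,0})\,h\,dz+\int_0^tR(t)^{-1}R(s)\,K_{M^s,\bar g(s)}(t,s)\,m(s)\,ds .$$
The first term differs from $S_h(t)$ by at most $C\min(1,\delta e^{Ct})\|h\|_{L^1}$. Since $M^s(s)=M_0+m(s)+O(\delta_0)$, the preceding bounds show that
$$|R(t)^{-1}R(s)-I|+\|\bar g(s)-f_0\|_*+\sup_{[s,t]}|M^s-M_0|\le C(1+t-s)\,\omega,$$
where $\omega=\min(\delta_0+E(t),\delta e^{Ct})$. By \eqref{kern} and \eqref{geo}, the kernel in the second term differs from $K(t-s)$ by at most $C\omega^\alpha e^{\gamma(t-s)/2}$. As $|m(s)|\le E(t)e^{-\gamma(t-s)}$, condition (c) follows, with $B$ and $\alpha$ independent of the small number $\delta_0$. Lemma \ref{lemesc} now gives \eqref{cone}.

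Write the difference of two trapped data bounded by $A$ as $h_0+f_0w$, with $h_0\in\ker P$ and $w\in\mathcal W$. Letting $T\to\infty$ in \eqref{cone}, we get $\|f_0w\|_{L^1}\le C\delta^\beta\|h_0\|_{L^1}$ for small $\delta$. So near $f_0$ these data form the graph of a Lipschitz map from a subset of $f_0+\ker P$ to $f_0\mathcal W$. This map has a Lipschitz extension to $f_0+\ker P$, because $\dim\mathcal W<\infty$.

The set of trapped data is closed, by \eqref{dob}. Finally, let $0\le g\le A$ be close to $f_0$ and let $s>0$ be small. The data $(1-s)g+sf_0(1+w)/2$, with $w\in\mathcal W$ and $|w|\le1$, take values in $[0,A]$ and are close to $g$. At most one of them is trapped. This proves density. \qed

\subsection{The unstable manifold: proof of Theorem \ref{thm3}(ii)}

\step{Step 1. Transport from $t=-\infty$.} Let $m\in Y_-$ be small, so that $M=M_0+m$ is slow. If $g_0\in\mathcal C^1_c$ is invariant under the pendulum flow, then
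$$\Big\|\frac d{ds}\,g_0\circ\Phi^M_{s,t}\Big\|_{L^1}\le|m(s)|\,\|\pa_vg_0\|_{L^1}.$$
Such functions approximate $f_0$ in $L^1$, because $f_0$ is a function of $e_0$ on each of the three components of $\{y\ne0\}$. As composition with the flow is an isometry, the limit
$$f^m(t)=\lim_{s\to-\infty}f_0\circ\Phi^M_{s,t}$$
exists in $L^1$, and $f^m(t)\to f_0$ in $L^1$ as $t\to-\infty$. The function $f^m$ is equimeasurable with $f_0$ and is transported by $\Phi^M$. Any $f$ transported by $\Phi^M$ satisfies $\|f(t)-f_0\circ\Phi^M_{s,t}\|_{L^1}=\|f(s)-f_0\|_{L^1}$, so it equals $f^m$ if it tends to $f_0$. The solutions in the statement are therefore exactly the $f^m$ with $\|m\|_\gamma<\eps_0$ and
$$m=\mathcal N(m):=M_{f^m}-M_0 .$$

\step{Step 2. The map $\mathcal N$ is $\mathcal C^1$.} We apply \eqref{duh} to the fields $M_0+m$ and $M_0+n$, with the common datum $f_0$ at time $t_0$, and let $t_0\to-\infty$. Lemma \ref{lemyom} justifies dominated convergence, and we get
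$$\int\varphi\,(f^m-f^n)(t)=\int_{-\infty}^t\int f^n(s)\,(m-n)(s)\cdot u'\ \pa_v\big(\varphi\circ\Phi^{M_0+m}_{t,s}\big)\,dz\,ds .$$
By the same lemma,
\begin{equation}\label{lipf}
\|f^m(t)-f^n(t)\|_*\le Ce^{\gamma t}\|m-n\|_\gamma .
\end{equation}
Since $f^0=f_0$, the map $\mathcal N$ takes its values in $Y_-$. Moreover $\mathcal N(m)-\mathcal N(n)=\mathcal K_{m,n}(m-n)$, where $\mathcal K_{m,n}$ is the integral operator with kernel $K_{M_0+m,f^n(s)}(t,s)\mathbf 1_{s<t}$. By \eqref{kern}, \eqref{geo} and \eqref{lipf},
$$\|\mathcal K_{m,n}-\mathcal K_{m',n'}\|_{\mathcal L(Y_-)}\le C\big(\|m-m'\|_\gamma+\|n-n'\|_\gamma\big)^\alpha .$$
So $\mathcal N$ is $\mathcal C^1$ near $0$, with $D\mathcal N(m)=\mathcal K_{m,m}$ and $D\mathcal N(0)=K*$.

\step{Step 3. Conclusion.} By Lemma \ref{lemvolt}(ii) and the implicit function theorem, the small solutions of $m=\mathcal N(m)$ form a $\mathcal C^1$ graph over a neighborhood of $0$ in $\cU$, tangent to $\cU$ at $0$. The first inequality of \eqref{bilip} is \eqref{lipf}. Since $\sup_{[-1,0]}|\cdot|$ is a norm on $\cU$ and the graph has small slope, any two of its points satisfy $\|m-n\|_\gamma\le C\sup_{[-1,0]}|m-n|$. The second inequality then follows from \eqref{dob}. \qed

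\appendix
\section{Appendix. Existence of trapped solutions}

We show here that, for monotone profiles, adjusting one parameter is enough to suppress the instability. The proof combines energy--Casimir bounds, a Chetaev functional in the spirit of \cite{GSS}, and an ejection argument of the type used in \cite{NS}. Let $\mathcal E=L^1((1+v^2)dz)$.

\begin{theorem}\label{thmA}
Let $f_0=F(e_0)$ be a steady state with $\kappa_0>1$, where $F\in\mathcal C^1(\RR)$ is nonincreasing and vanishes for large $e$. Let $A\ge\|f_0\|_{L^\infty}$ and let $\delta_0$ be small. There exist $w\in\mathcal C_c^\infty$ and $s_0>0$ such that, for every $0\le g\le A$ close enough to $f_0$ in $\mathcal E$, exactly one of the data $(1+sw)g$, $|s|\le s_0$, is trapped. Its solution satisfies
$$\sup_{t\ge0}\ \inf_{\theta_0}\|f(t)-f_0(\cdot-\theta_0,\cdot)\|_{L^1}\le C\|g-f_0\|_{\mathcal E}^{1/2}.$$
\end{theorem}

\begin{proof}
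The energy $H(f)=\frac12\int v^2f-\frac12|M_f|^2$ is conserved, and
\begin{equation}\label{H}
H(f)-H(f_0)=\int e_0(f-f_0)-\frac12|M_f-M_0|^2 .
\end{equation}
Let $\delta\ge0$ be small. Consider a solution $f\ge0$ such that $H(f)\le H(f_0)+\delta$ and $f(0)$ is within $L^1$ distance $\delta$ of a rearrangement of $f_0$. Let $x=|M_f|-m_0$, let $\vartheta$ be the argument of $M_f$, and let $\bar f=f(t,\cdot+\vartheta,\cdot)$. We work on time intervals where $|x|\le\eps$, with $\eps$ small. At each time, $\bar f$ is within distance $\delta$ of a rearrangement $f^*$ of $f_0$.

\step{Step 1. Static estimates.} Take $e_1>m_0$ with $F=0$ on $[e_1-1,\infty)$. Let $\bar e=\min(e_0,e_1)$ and $Q=\int\bar e(f^*-f_0)$. By \eqref{H}, for some $C_0\ge1$,
\begin{equation}\label{Q}
Q+\int(e_0-e_1)_+\bar f\le\frac{x^2}2+C_0\delta .
\end{equation}
Let $\Psi(e)=\int_e^\infty F$ and $j(a)=\max\{-ea-\Psi(e):\ -m_0-1\le e\le e_1+1\}$. The function $j$ is Lipschitz, $j(0)=0$, and the maximum is attained at $e$ when $a=F(e)$. From $\int j(f^*)=\int j(f_0)$ we get, for $|\varphi|\le1$,
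\begin{equation}\label{leg}
\int\varphi(f^*-f_0)\le Q+\int\big[\Psi(\bar e-\varphi)-\Psi(\bar e)+\varphi\Psi'(\bar e)\big].
\end{equation}
The last integrand vanishes for $e_0\ge e_1$, and $\Psi''=|F'|$. Taking $\varphi=0$ gives $Q\ge0$. Taking $\varphi=\sqrt Q\,\sgn(f^*-f_0)$ then gives
\begin{equation}\label{L1}
\|\bar f-f_0\|_{L^1}\le C(|x|+\sqrt\delta).
\end{equation}
(If $Q=0$, use a small multiple of the sign instead.)

Set $x_1=\sqrt{2C_0\delta}$ and $\|\varphi\|_F^2=\int|F'(e_0)|\varphi^2$. Until the end of Step 2 we assume that $x_1\le|x|\le\eps$ and $x\neq0$, so that the right side of \eqref{Q} is at most $x^2$. For fixed $\varphi=O(1+|v|)$ and $\eta>\|\varphi\|_F$, and for $\eps$ small enough,
\begin{equation}\label{lin}
\Big|\int\varphi(\bar f-f_0)\Big|\le2\eta|x| .
\end{equation}
Indeed, discarding the region $\{e_0>e_1+1\}$ and replacing $\bar f$ by $f^*$ costs $O(x^2)$. Then \eqref{leg}, applied to $\pm|x|\varphi/\eta$, and Taylor's formula give the bound $\frac32\eta|x|$.

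Next, let $\zeta\in\mathcal C_c^\infty((-m_0,e_1))$. For a small fixed $c>0$, $f_0$ is a nonincreasing function of $\bar e\pm c\zeta(\bar e)$. It therefore minimizes the integral against this weight among its rearrangements. So $c|\int\zeta(e_0)(f^*-f_0)|\le Q$, and
\begin{equation}\label{quad}
\int\zeta(e_0)(\bar f-f_0)=O(x^2).
\end{equation}

\step{Step 2. A monotone quantity.} Let $\eta=(\kappa_0-1)/5$. Choose $\varsigma\in\mathcal C_c^\infty((-m_0,e_1)\setminus\{m_0\})$, with $0\le\varsigma\le1$, such that
$$\|1-\varsigma(e_0)\|_F<\eta,\qquad \kappa:=\int|F'(e_0)|\,\varsigma(e_0)(\cos\theta-\Pi(e_0))^2>1+4\eta .$$
The function $\psi=\varsigma(e_0)(\cos\theta-\Pi(e_0))$ is even in $v$ and has zero mean on each orbit. Hence $\psi=\cT\chi$ for a unique $\chi\in\mathcal C_c^\infty$ with zero mean on each orbit, and $\chi$ is odd in $v$. Let $I=-\int\chi\bar f$. From \eqref{hmf},
$$\dot x=-\int v\sin\theta\,\bar f,\qquad (m_0+x)\dot\vartheta=\int v\cos\theta\,\bar f,$$
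$$\dot I=-\int\psi\bar f+x\int\sin\theta\,\pa_v\chi\,\bar f+\dot\vartheta\int\pa_\theta\chi\,\bar f .$$
By oddness in $v$ and \eqref{lin}, the quantities $\dot x$, $\dot\vartheta$, $I$ and $\int\pa_\theta\chi\,\bar f$ are $O(|x|)$. We have $\int\psi f_0=0$ and $\psi=\cos\theta-(1-\varsigma)\cos\theta-\varsigma\Pi$. So \eqref{lin} and \eqref{quad} give $|\int\psi\bar f-x|\le2\eta|x|+Cx^2$. Finally,
$$\int\sin\theta\,\pa_v\chi\,f_0=\int F'(e_0)\,\chi\,\cT(\cos\theta)=-\int F'(e_0)\,\psi\cos\theta=\kappa ,$$
and replacing $f_0$ by $\bar f$ changes this by $O(|x|)$. We can now fix $\eps$ so small that
\begin{equation}\label{chet}
\sgn(x)\,\dot I\ge\eta|x|,\qquad |\dot x|+|I|\le C_1|x| .
\end{equation}

\step{Step 3. Ejection.} Suppose that $|x(0)|<x_1$. We claim that, for a large constant $\Lambda$, if $x$ reaches $\Lambda x_1<\eps$ before $|x|$ reaches $\eps$, then $x$ stays positive and goes on to reach $\eps$. Start from the last previous time at which $x=x_1$. As long as $x\in[x_1,\eps]$ we have $\dot I\ge\eta|\dot x|/C_1$. Once $\Lambda x_1$ has been reached, this gives
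$$C_1x\ge I\ge-C_1x_1+\eta(\Lambda-1)x_1/C_1\ge2C_1x_1 .$$
So $x$ cannot return to $x_1$. Then $\dot I\ge\eta x_1$, whereas $I\le C_1\eps$, and the claim follows. The same holds for $-x$.

Let $\mathcal B$ be the set of nonnegative data in a small ball of $\mathcal E$ centered at $f_0$. The above applies to each datum in $\mathcal B\setminus\{f_0\}$, with $\delta=C\|f(0)-f_0\|_{\mathcal E}$ and $\Lambda x_1<\eps/2$. Let $\mathcal O_\pm\subset\mathcal B$ be the set of data for which $|x|$ reaches $\eps$, with $x=\pm\eps$ at the first such time. These two sets are disjoint. By the claim, a datum is in $\mathcal O_\pm$ if and only if $\pm x$ exceeds $\eps/2$ before $|x|$ reaches $\eps$. So both are open in $\mathcal B$. For the other data of $\mathcal B$ we have $|x|\le\Lambda x_1$ for all $t\ge0$, and \eqref{L1} gives
\begin{equation}\label{stay}
\sup_{t\ge0}\|\bar f(t)-f_0\|_{L^1}\le C\|f(0)-f_0\|_{\mathcal E}^{1/2}.
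\end{equation}
If $\mathcal B$ is small enough, these data are trapped.

\step{Step 4. Shooting.} Let $\Xi_s$ be the flow of $(\pa_v\chi,-\pa_\theta\chi)$. The derivative of $e_0$ along this field is $-\psi$. So $f^s=f_0\circ\Xi_s$ satisfies $f^s=f_0+sh_1+o(s)$ in $\mathcal E$, with $h_1=|F'(e_0)|\psi$ and $M_{h_1}=(\kappa,0)^T$. Expanding $e_0\circ\Xi_{-s}$ to second order and integrating by parts, we find
$$\int e_0(f^s-f_0)=\frac{s^2}2\|\psi\|_F^2+O(s^3),\qquad \|\psi\|_F^2\le\kappa .$$
Since $\kappa>1$, \eqref{H} gives $H(f^s)\le H(f_0)$ for small $s$. For the datum $f^s$, \eqref{chet} thus holds with $\delta=0$, and $x$ keeps the sign of $s$ as long as $|x|\le\eps$. Hence $f^s\notin\mathcal O_{-\sgn s}$.

Let $\lambda>0$ be a zero of $G_1$, and take $\gamma<\lambda$ in \eqref{hyp}. The first component of $S_{h_1}(t)$ is $\int\phi\,(\phi\circ\Phi_t)$, where $\phi=(|F'|\varsigma)^{1/2}(\cos\theta-\Pi)\neq0$. By the spectral theorem, its Laplace transform at $\lambda$ has the form $\int\lambda(\lambda^2+\omega^2)^{-1}d\nu(\omega)$ for a nonzero positive measure $\nu$. It does not vanish, and so $Ph_1\ne0$. By Lemma \ref{lemvolt}(iii) we can choose $w$ with $P(f_0w)=Ph_1$.

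For small $s\ne0$, the data $f_0+h$ on the segment from $f^s$ to $(1+sw)f_0$ belong to $\mathcal B$ and satisfy $Ph=sPh_1+o(s)$ and $\|h\|_{L^1}=O(|s|)$. By \eqref{cone0}, none of them is trapped. By connectedness, the segment lies in $\mathcal O_{\sgn s}$.

Fix a small $s_0>0$. For $g$ close to $f_0$ we have $(1\pm s_0w)g\in\mathcal O_\pm$, by openness. Hence some $(1+sw)g$ with $|s|<s_0$ belongs to neither set, and this datum is trapped. Since $|P(wg)|$ is bounded from below, \eqref{cone}, used with the bound $2A$, shows that no other value of $s$ gives a trapped datum. Likewise \eqref{cone0} gives $|s|\le C\|g-f_0\|_{L^1}$. The last assertion now follows from \eqref{stay}.
\end{proof}

\end{document}
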